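\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\loops}{loops}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\CommCrit}{CommCrit}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
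\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{Word measures on unitary groups: nearly optimal bounds\\ in terms of the primitivity rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group which is neither primitive nor a proper power, and let $\pi(w)$ be its primitivity rank. We bound the expectation, under the measure that $w$ induces on $U(n)$, of a stable irreducible character indexed by partitions of $k$ and $l$. With $d=k+l\ge2$, the expectation is always $O(n^{-(d+\pi(w)-2)})$. When $|k-l|\ne1$ it is $O(n^{-(d+2\pi(w)-4-\delta)})$, where $0\le\delta\le\log_2d$, and $\delta=0$ if $kl=0$ or $d\le4$. The best exponent previously known for all words and characters was $\max(d,\pi(w))$, by results of Brodsky and Ta Shma.

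Explicit words show that for $k=l$ even, our exponent is within $\delta+6$ of the best possible one, for every value of $\pi(w)$. We also obtain the inequality $\cl(w^d)\ge\pi(w)+(d-3)/2$ for the commutator length of powers.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Substituting independent Haar-random elements of a compact group for the letters of a word $w\in F_r$ gives a conjugation-invariant probability measure on that group, the \emph{word measure} of $w$. We write $\EE_w[f]$ for the expectation of $f$ under this measure. The measure is determined by the expectations of the irreducible characters. This paper concerns the groups $U(n)$, and the rate at which these expectations decay as $n\to\infty$. We measure the rate against the following invariant.

\begin{define}[Puder \cite{Pud}]
The \emph{primitivity rank} $\pi(w)$ is the smallest rank of a subgroup of $F_r$ in which $w$ lies and is not primitive. It is $\infty$ when no such subgroup exists.
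\end{define}

The values $0$, $1$ and $\infty$ are taken exactly by the identity, the non-trivial proper powers and the primitive words. Primitive words induce the Haar measure. We will be concerned with the remaining words, for which $2\le\pi(w)\le r$.

We fix some notation. For $m\neq0$ put $\xi_m(g)=\tr(g^m)$, and let $\A=\CC[\xi_{\pm1},\xi_{\pm2},\dots]$ be the ring of \emph{stable class functions}. The $L^2(U(n))$ inner product of two elements of $\A$ is constant for large $n$ \cite{DS}, and $\grp{\cdot,\cdot}$ denotes this constant. For partitions $\lambda\vdash k$ and $\mu\vdash l$, the irreducible characters of highest weight
$$(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$$
are given, for large $n$, by a single element $\psi_{[\lambda,\mu]}\in\A$. These \emph{stable irreducible characters} form an orthonormal basis of $\A$ \cite{Koike}. We say that $\psi_{[\lambda,\mu]}$ has \emph{type} $(k,l)$ and \emph{degree} $d=k+l$. Its dimension is $\asymp n^d$, and it is called \emph{polynomial} if $l=0$. Implied constants may depend on the word and on the character, but not on $n$.

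Magee and Puder \cite{MP} expanded $\EE_w[f]$, for $f\in\A$, as a sum over surfaces. Starting from their expansion, Brodsky proved the following.

\begin{thm}[{Brodsky \cite[Theorem 1.6]{Bro}}]\label{thm:bro}
Suppose $2\le\pi(w)<\infty$. For every monomial $T$ in the $\xi_m$,
$$\EE_w[T]=\grp{T,1}+\grp{T,\xi_1+\xi_{-1}}\,|\CommCrit(w)|\,n^{1-\pi(w)}+O(n^{-\pi(w)}).$$
Here $\CommCrit(w)$ is the set of subgroups of rank $\pi(w)$ in which $w$ is a standard orientable surface word.
\end{thm}

Thus $\EE_w[\psi]=O(n^{-\pi(w)})$ for every stable irreducible character $\psi$ of degree $d\ge2$. For the single character $\ad=\xi_1\xi_{-1}-1$, Brodsky obtained $O(n^{2-2\pi(w)})$ \cite[Theorem 1.8]{Bro}. Later work gave bounds which improve with $d$ but do not involve $\pi(w)$. Magee and de la Salle \cite{MdlS} proved $\EE_w[\psi]=O(n^{-d/6})$ for non-powers, and Ta Shma \cite{TS} improved this to $O(n^{-d})$. Together these results give the exponent $\max(d,\pi(w))$.

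\subsection{Main results}

We show that the gains from $d$ and from $\pi(w)$ add up, and that for most types the primitivity rank counts twice. For $d=k+l\ge2$ put
$$\delta(k,l)=\min\left\{k,\ l,\ \left\lfloor\log_2\frac{d+1}{3}\right\rfloor\right\}.$$
In particular, $\delta(k,l)=0$ if $kl=0$ or $d\le4$.

\begin{thm}\label{thm:main}
Suppose $2\le\pi(w)<\infty$. Let $\psi$ be a stable irreducible character of type $(k,l)$ and degree $d\ge2$, with $|k-l|\ne1$. Then
$$\EE_w[\psi]=O\left(n^{-(d+2\pi(w)-4-\delta(k,l))}\right).$$
\end{thm}

The next bound has a shorter proof and holds for all types.

\begin{thm}\label{thm:all}
Suppose $2\le\pi(w)<\infty$. For every stable irreducible character $\psi$ of degree $d\ge1$,
$$\EE_w[\psi]=O\left(n^{-(d+\pi(w)-2)}\right).$$
\end{thm}

For $d\geq 2$, Theorem \ref{thm:all} contains both earlier exponents $d$ and $\pi(w)$, and it is stronger than both as soon as $d,\pi(w)\ge3$. It is attained for every $\psi$ by $w=[x,y]$. For larger primitivity ranks we have the following examples. Write $\alpha_k=\psi_{[(k),(k)]}$, so that $\alpha_1=\ad$.

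\begin{thm}\label{thm:ex}
Let $N\ge1$ and $d=4N$, the degree of $\alpha_{2N}$.
\begin{enumerate}
\item For $r\ge3$, the word $w=u\,t\,(u^Ny_1^2\cdots y_{r-2}^2)^2\,t^{-1}$ has $\pi(w)=r$ and $\EE_w[\alpha_{2N}]\asymp n^{-(d+4r-8)}$.
\item For $r\ge6$, there is a word with $\pi(w)=r$ and $\EE_w[\alpha_{2N}]\asymp n^{-(d+2r+2)}$.
\item For even $r\ge6$, there is a word with $\pi(w)=r$ and $\EE_w[\psi_{[(2),(1)]}]\asymp n^{-(r+3)}$.
\end{enumerate}
\end{thm}

Note that $4r-8\le2r+2$ for $r\le5$. Hence, for every $r\ge2$ and every $d$ divisible by $4$, the best exponent valid for all words with $\pi(w)=r$ and all characters of type $(d/2,d/2)$ lies between
$$d+2r-4-\log_2\frac{d+1}{3}\qquad\text{and}\qquad d+2r+2.$$
Part 3 shows that the hypothesis $|k-l|\ne1$ cannot be dropped from Theorem \ref{thm:main}. It also shows that in type $(2,1)$ the exponent of Theorem \ref{thm:all} cannot be raised by more than $2$. We do not know whether the term $\delta(k,l)$ is needed.

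\begin{remark}
Our bounds hold for all words and depend only on $\pi(w)$. Finer information on $w$ can give more. Polynomial characters satisfy $\EE_w[\psi]=O(n^{-2d\scl(w)})$, where $\scl$ is the stable commutator length \cite{MP}. Ta Shma \cite{TS} proves $\EE_w[\psi]=O(n^{-jd})$ when $w$ has a $j$-alternating partial stacking, and shows that a generic word in $F_r$ has one with $j=r-1$. We do not improve on those bounds.
\end{remark}

\subsection{Stable class functions}

Expanding in characters gives the following strengthening of Theorem \ref{thm:bro}.

\begin{cor}\label{cor:moments}
Suppose $2\le\pi(w)<\infty$. Let $T=\xi_{m_1}\cdots\xi_{m_j}$ and $m=m_1+\dots+m_j$. Then
$$
\EE_w[T]=\begin{cases}
\grp{T,1}+\grp{T,\ad}\,\EE_w[\ad]+O(n^{-2\pi(w)}),& m=0,\\[2pt]
\grp{T,\xi_1+\xi_{-1}}\,\EE_w[\xi_1]+O(n^{-\pi(w)-1}),&|m|=1,\\[2pt]
O(n^{4-2\pi(w)-|m|}),&|m|\ge2.
\end{cases}
$$
In particular, $\EE_w[T]=\grp{T,1}+O(n^{2-2\pi(w)})$ whenever $|m|\ne1$.
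\end{cor}

\begin{proof}
The action of the center shows that only types with $k-l=m$ occur in $T$. If $m=0$, the characters other than $1$ and $\ad$ have $k=l\ge2$, so that $d-\delta(k,l)\ge4$. If $|m|\ge2$, then $d-\delta(k,l)\ge\max(k,l)\ge|m|$. In both cases we apply Theorem \ref{thm:main}. If $|m|=1$, the characters other than $\xi_{\pm1}$ have $d\ge3$, and we apply Theorem \ref{thm:all}. Here $\EE_w[\xi_{-1}]=\EE_w[\xi_1]$, because complex conjugation preserves the Haar measure.
\end{proof}

The last estimate of the corollary is optimal for every value of $\pi(w)$. Indeed, $w=x_1^2\cdots x_r^2$ has $\pi(w)=r$ and $\EE_w[\ad]=(n^2-1)^{1-r}$.

Hanany and Puder \cite{HP} conjectured that $\EE_w[\psi]=O((\dim\psi)^{1-\pi(w)})$ for stable irreducible characters of symmetric and unitary groups. Ta Shma \cite{TS} found the counterexample $(abab^{-1})^2cac^{-1}$. The words in Theorem \ref{thm:ex}(1) have the same shape as his, and they show that no fixed improvement of his exponent $1$ follows from a large primitivity rank.

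\begin{cor}
For all $r\ge3$ and $N\ge1$ there are a word $w$ with $\pi(w)=r$ and a stable irreducible character $\psi$ of $U(n)$ such that $\EE_w[\psi]\asymp(\dim\psi)^{-1-(r-2)/N}$.
\end{cor}

Puder and Shomroni \cite{PS} conjecture that the correct power of $\dim\psi$ for an individual word is given by its stable square length. We do not settle that conjecture.

\subsection{An algebraic consequence}

Let $\cl$ denote commutator length. For a non-power $w$, Duncan and Howie \cite{DH} proved $\cl(w^d)\ge(d+1)/2$. The dependence theorem of Louder and Wilton \cite[Corollary 5.8]{LW22} gives $\cl(w^d)\ge(\pi(w)+d-1)/2$. The combinatorial inequality behind Theorem \ref{thm:main} doubles the coefficient of $\pi(w)$.

\begin{cor}\label{cor:cl}
If $1\ne w\in[F_r,F_r]$ is not a proper power and $d\ge2$, then
$$\cl(w^d)\ge\pi(w)+\frac{d-3}{2}.$$
\end{cor}

\subsection{Related results for symmetric groups}

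For $S_n$, Puder and Parzanchevski \cite{PP} showed that the standard character has expectation of order exactly $n^{1-\pi(w)}$. For non-powers and stable characters of degree $d\ge2$, Hanany and Puder \cite{HP} proved the bound $O(n^{-\pi(w)})$, and Cassidy \cite{Cas} proved the bound $O(n^{-d})$. It is natural to ask whether these can be merged as in Theorem \ref{thm:all}. In this paper symmetric groups serve only to compute the primitivity ranks of our examples.

\subsection{Structure of the paper}

Section \ref{sec:overview} outlines the argument, and Section \ref{sec:review} collects the tools. Section \ref{sec:config} reduces both upper bounds to inequalities between Euler characteristics of graphs. Theorem \ref{thm:all} is proved in Section \ref{sec:first}. Theorem \ref{thm:main} and Corollary \ref{cor:cl} are proved in Section \ref{sec:strong}, and Theorem \ref{thm:ex} in Section \ref{sec:examples}.

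\section{Overview of the proof}\label{sec:overview}

The expectation of a character of type $(k,l)$ is a sum over the ways of gluing $k$ copies of $w$ and $l$ copies of $w^{-1}$ letter by letter. A gluing produces a graph $\Ga$, the spine of a surface, and contributes $O(n^{\chi(\Ga)})$. Making the same identifications inside a single copy of $w$ produces a second graph $W$. Put $\rho=-\chi(W)$.

Two kinds of gluings have to be discarded. The first kind is \emph{forbidden}: some letter is glued to the same letter of $w$ in another copy. These terms are killed by the projection to traceless tensors, an idea of Magee \cite{Mag}. In the second kind, $w$ is primitive in the subgroup that the gluing generates. These terms cancel in total, as in \cite{PP,Bro}. Brodsky removes forbidden gluings by surgery instead, and the degree is lost in that step. We give one expansion in which both cancellations hold. In the surviving terms $\rho\ge\pi(w)-1$, up to a correction that is paid for by extra powers of $1/n$.

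It remains to bound $-\chi(\Ga)$ in terms of $\rho$ and $d$. Following Louder and Wilton \cite{LW22}, we write $-\chi(\Ga)=\rho+\chi(C)$, where $C$ is a system of spaces of flows indexed by the cells of $W$. A stacking of $w$ filters $C$ and shows that $\chi(C)\ge d-1$. This gives Theorem \ref{thm:all}.

The second copy of $\rho$ comes from working over a field in which $k-l$ vanishes. Such a field exists exactly when $|k-l|\ne1$. Over it, the orientations of the $d$ copies define distinguished flows, and we obtain a subsystem $B\subseteq C$ with $\chi(B)\ge\rho$. For $k=l=1$ this amounts to the classical bound on free quotients of surface groups, which is used in \cite[Section 7]{Bro}. In positive characteristic it is analogous to the bound on free quotients of Demushkin groups \cite{Sonn}.

We then run the stacking argument on $C/B$. It gives $\chi(C/B)\ge d-2$, except for a loss caused by cut vertices in the graphs that carry the flows. The loss is recorded by a colouring of the $d$ copies. We prove that the sizes of the colour classes grow geometrically, so the loss is at most logarithmic in $d$.

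\section{A review of the tools}\label{sec:review}

Throughout, $d=k+l\ge1$ and $n$ is sufficiently large.

\subsection{Traceless tensors}

Let $V=\CC^n$ and $V^{k,l}=V^{\otimes k}\otimes\overline V^{\otimes l}$. For $i\le k<j\le d$, let $c_{ij}:V^{k,l}\to V^{k-1,l-1}$ contract the $i$-th and $j$-th factors. Put $X=\sum_{i,j}c_{ij}^*c_{ij}$, and let $\pp$ be the orthogonal projection onto $\ker X=\bigcap\ker c_{ij}$. It commutes with $U(n)$ and with $S_k\times S_l$.

We use two facts from \cite{Koike}. First, the irreducible constituents of $V^{k,l}$ have types $(k-j,l-j)$ with $0\le j\le\min(k,l)$. Second, the image of $\pp$ is the direct sum, over $\lambda\vdash k$ and $\mu\vdash l$, of the representation with character $\psi_{[\lambda,\mu]}$ tensored with the irreducible representation of $S_k\times S_l$ indexed by $(\lambda,\mu)$. Hence every character of type $(k,l)$ is a linear combination, with coefficients independent of $n$, of the functions
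$$\Theta_\theta(g)=\tr\left(\theta\,\pp\,g\mid V^{k,l}\right),\qquad\theta\in S_k\times S_l.$$
Conversely, each $\Theta_\theta$ is a combination of such characters, so its Haar integral is zero.

Product formulas like the following appear in \cite{Gon}. We include the short proof.

\begin{lemma}\label{lem:proj}
For $n>d^2$,
$$\pp=\prod_{j=1}^{\min(k,l)}\ \prod_{c=-d^2}^{d^2}\left(1-\frac{X}{jn+c}\right).$$
In particular, $\pp$ is a polynomial in $X$ of bounded degree, in which $X^m$ has coefficient $O(n^{-m})$.
\end{lemma}

\begin{proof}
The Casimir element $\sum_{a,b}E_{ab}E_{ba}$ of $\mathfrak{gl}_n$ acts on $V^{k,l}$ as $dn+2J-2X$, where $J$ is the sum of the transpositions in $S_k$ and in $S_l$. On a constituent indexed by $(\lambda,\mu)$, of type $(k-j,l-j)$, it acts as $(d-2j)n+2c_0$, where $c_0$ is the sum of the contents of the boxes of $\lambda$ and $\mu$. The operator $J$ commutes with the Casimir element and has integer eigenvalues. These eigenvalues and $c_0$ are at most $\binom k2+\binom l2$ in absolute value.

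So on the constituents of type $(k-j,l-j)$, the eigenvalues of $X$ have the form $jn+c$ with $c$ an integer and $|c|\le d^2$. The constituents with $j=0$ do not occur in $V^{k-1,l-1}$, so $X$ vanishes on them. The product is therefore $1$ on $\ker X$ and $0$ on every other eigenspace of the self-adjoint operator $X$.
\end{proof}

\subsection{The Weingarten formula}

For $\gamma\in S_\ell$ let $\cyc(\gamma)$ be its number of cycles, and put $\|\gamma\|=\ell-\cyc(\gamma)$. Let $\Wg$ be the inverse of $\sum_\gamma n^{\cyc(\gamma)}\gamma$ in $\CC[S_\ell]$.

Consider a product of entries of a Haar unitary matrix and of its complex conjugate. The Weingarten formula \cite{CS} states that its expectation is $\sum\Wg(\sigma^{-1}\tau)$. The sum runs over pairs $\sigma,\tau$ of bijections from the unconjugated factors to the conjugated ones, where $\sigma$ preserves row indices and $\tau$ preserves column indices. Expanding the inverse as a geometric series gives, as in \cite{Col},
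\begin{equation}\label{eq:wg}
\Wg(\gamma)=\sum_{t\ge0}\ \sum_{\substack{\gamma_1\cdots\gamma_t=\gamma\\ \gamma_i\ne1}}(-1)^t\,n^{-\ell-\|\gamma_1\|-\dots-\|\gamma_t\|}.
\end{equation}
The series converges absolutely for $n>\ell!$.

Now let $Y\le S_\ell$ be a Young subgroup. The product of the Weingarten functions of its factors is the inverse of $\sum_{\gamma\in Y}n^{\cyc(\gamma)}\gamma$ in $\CC[Y]$. It is therefore given by the same series (\ref{eq:wg}), restricted to $\gamma_1,\dots,\gamma_t\in Y$.

\subsection{Graphs from matchings}\label{subsec:match}

Let $\Om$ be a finite graph with oriented edges, and let $S\to\Om$ be an immersion of an oriented combinatorial circle. A \emph{signed cover} of type $(k,l)$ is a $d$-sheeted covering $P\to S$ with a locally constant function $\eps:P\to\{\pm1\}$ that equals $1$ on $k$ points of each fiber. For an edge $p$ of $P$, put $b(p)=\eps(p)$ if the edge of $S$ below $p$ runs through $\Om$ in the positive direction, and $b(p)=-\eps(p)$ otherwise.

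\begin{define}
A \emph{matching} is an involution $p\mapsto p^*$ of the edges of $P$ such that $p$ and $p^*$ have the same image in $\Om$ and $b(p^*)=-b(p)$. It is \emph{forbidden} if some $p$ and $p^*$ lie over the same edge of $S$.
\end{define}

Given a matching, let $\Ga$ be the graph obtained from $P$ by gluing each $p$ to $p^*$, compatibly with the map to $\Om$. Let $W$ be the graph obtained from $S$ by gluing the images of $p$ and $p^*$ in the same way. Thus $W$ is the pushout of $\Ga\leftarrow P\to S$. It is connected, and we put
$$\rho=-\chi(W)=\rk\pi_1(W)-1.$$

We also need the existence of stackings. A \emph{cell} is a vertex or an edge.

\begin{thm}[{Louder--Wilton \cite[Section 3]{LW17}}]\label{thm:stack}
If $S\to\Om$ does not represent a proper power, then it lifts to an embedding $S\to\Om\times\mathbb R$.
\end{thm}

Comparing heights gives a linear order on the cells of $S$ over each cell of $W$. If two edges of $S$ lie over the same edge of $W$, then their corresponding endpoints are ordered in the same way as the edges. We call such a system of orders a \emph{stacking}. Reversing all the orders gives another stacking.

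\section{Algebraic properties of configurations}\label{sec:config}

Fix a word $w$ with $2\le\pi(w)<\infty$. After conjugating, we may assume that it is cyclically reduced. Let $\Om$ be the rose with one petal for each letter, and let $S\to\Om$ be the based circle spelling $w$. Fix $\theta\in S_k\times S_l$.

\subsection{An expansion without forbidden matchings}

Form a signed cover $P\to S$ from $d$ copies of $S$, the first $k$ of them positive, by permuting the copies at the base vertex according to $\theta$. Let $P_x^\pm$ be the set of edges of $P$ over the petal $x$ with $b=\pm1$, and put $\ell_x=|P_x^+|$. A matching $\sigma$ is the same as a family of bijections $\sigma_x:P_x^+\to P_x^-$.

Substitute unitary matrices $U_x$ for the letters. Since $\pp$ is an idempotent commuting with $U(n)$, we may insert it at every vertex of $S$ in the trace defining $\Theta_\theta(w)$. Now write this trace in coordinates. Each edge of $P_x^+$ carries an entry of $U_x$, and each edge of $P_x^-$ carries an entry of $\overline{U_x}$. In both cases the row index sits at the initial end of the edge and the column index at its terminal end, in the direction of the petal $x$. Each vertex of $S$ carries an entry of $\pp$, with $\theta\pp$ at the base vertex. The Weingarten formula gives
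\begin{equation}\label{eq:first}
\EE_w[\Theta_\theta]=\sum_{\sigma,\tau}\N(\sigma,\tau)\prod_x\Wg(\gamma_x),\qquad\gamma_x=\sigma_x^{-1}\tau_x.
\end{equation}
The sum is over pairs of matchings. The number $\N(\sigma,\tau)$ is obtained from the tensors at the vertices by contracting the indices at initial ends along $\sigma$, and those at terminal ends along $\tau$.

If each $\pp$ is replaced by the identity, this contraction consists of closed loops, each contributing a factor $n$. Let $\loops(\sigma,\tau)$ be the number of these loops.

\begin{lemma}\label{lem:N}
If $\sigma$ or $\tau$ is forbidden, then $\N(\sigma,\tau)=0$. In all cases, $\N(\sigma,\tau)=O(n^{\loops(\sigma,\tau)})$.
\end{lemma}

\begin{proof}
Two matched edges over the same edge of $S$ have opposite signs $\eps$. Contracting their ends composes some $c_{ij}$ or $c_{ij}^*$ with the adjacent copy of $\pp$ or of $\theta\pp=\pp\theta$, and this gives zero.

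For the second claim, expand every $\pp$ by Lemma \ref{lem:proj}. A term containing $m$ factors $c_{ij}^*c_{ij}$ in total has coefficient $O(n^{-m})$. Inserting one such factor cuts two strands and reconnects their four ends, which raises the number of loops by at most one.
\end{proof}

Subdivide every edge of $\Om$, $S$ and $P$ into two halves. Matching initial halves by $\sigma$ and terminal halves by $\tau$ gives a single matching of the subdivided cover. It is not forbidden if neither $\sigma$ nor $\tau$ is. Let $\Ga$, $W$ and $\rho$ be attached to it as in Subsection \ref{subsec:match}.

The vertices of $\Ga$ over the vertex of the rose are the loops above. Its vertices over the midpoint of $x$ are the cycles of $\gamma_x$, and it has $2\ell_x$ edges over $x$. Hence
\begin{equation}\label{eq:chi}
\chi(\Ga)=\loops(\sigma,\tau)-\sum_x\left(\ell_x+\|\gamma_x\|\right).
\end{equation}

\begin{define}
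A \emph{configuration} $\kappa$ consists of two matchings $\sigma,\tau$, neither forbidden, and for each $x$ a factorization $\gamma_x=\gamma_{x,1}\cdots\gamma_{x,t_x}$ into $t_x\ge0$ non-identity permutations of $P_x^+$. Its \emph{weight} is
$$\omega(\kappa)=(-1)^{\sum_xt_x}\,\N(\sigma,\tau)\,n^{-e(\kappa)},\qquad e(\kappa)=\sum_x\Big(\ell_x+\sum_i\|\gamma_{x,i}\|\Big).$$
\end{define}

Call two edges of $P$ \emph{related} if $\sigma$, $\tau$ or some $\gamma_{x,i}$ sends one to the other. Let $W_\kappa$ be the quotient of $S$ in which the images of related edges are glued. Let $H_\kappa\le F_r$ be the image of its fundamental group, based at the image of the base vertex. Then $w\in H_\kappa$. Only finitely many subgroups $H_\kappa$ occur, since $S$ has finitely many quotients.

\subsection{Configurations and subgroups}

For a finitely generated subgroup $J\le F_r$ containing $w$, let $\EE_w^J$ denote expectation under the word measure of $w$ regarded as an element of the free group $J$.

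\begin{prop}\label{prop:J}
For every such $J$,
$$\EE_w^J[\Theta_\theta]=\sum_{\kappa:\,H_\kappa\le J}\omega(\kappa).$$
\end{prop}

\begin{proof}
Let $\Om_J\to\Om$ be the based covering corresponding to $J$. The circle $S$ lifts to it. Put independent Haar unitary matrices on the edges of $\Om_J$. Conditioning on the matrices along a spanning tree shows that the holonomies of the associated basis of $J$ are independent and Haar distributed. So the holonomy along $S$ is distributed according to the word measure of $w\in J$.

Repeat the computation (\ref{eq:first}) with these matrices. Now $\sigma$ and $\tau$ may only pair edges with the same image in $\Om_J$, and $\Wg(\gamma_x)$ is replaced by a product of Weingarten functions, one for each edge of $\Om_J$ over $x$. The factor $\N(\sigma,\tau)$ is unchanged. By Lemma \ref{lem:N} and the Young subgroup form of (\ref{eq:wg}), the result is the sum of $\omega(\kappa)$ over those $\kappa$ in which related edges have the same image in $\Om_J$. This condition says that $S\to\Om_J$ factors through $W_\kappa$. By the lifting criterion, it is equivalent to $H_\kappa\le J$.
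\end{proof}

\begin{prop}\label{prop:vanish}
We have $\EE_w[\Theta_\theta]=\sum\omega(\kappa)$, where the sum is over the configurations such that $w$ is not primitive in $H_\kappa$.
\end{prop}

\begin{proof}
Put $R_H=\sum_{\kappa:H_\kappa=H}\omega(\kappa)$. Let $J$ be one of the subgroups $H_\kappa$, and suppose that $w$ is primitive in $J$. Then $w\in J$ induces the Haar measure, so Proposition \ref{prop:J} gives $\sum_{H\le J}R_H=0$. The word $w$ is also primitive in every subgroup of $J$ that contains it. Induction over the finite poset of the subgroups $H_\kappa$ therefore gives $R_J=0$. Now apply Proposition \ref{prop:J} to $F_r$.
\end{proof}

The subgroup $H_\kappa$ may be larger than the image of $\pi_1(W)$. The next lemma shows that each extra generator costs a factor $n^{-2}$.

\begin{lemma}\label{lem:tubes}
For every configuration $\kappa$ there is an integer $\nu\ge0$ such that
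$$\rk H_\kappa\le\rho+1+\nu\qquad\text{and}\qquad e(\kappa)-\loops(\sigma,\tau)\ge-\chi(\Ga)+2\nu.$$
\end{lemma}

\begin{proof}
Let $\orb_x$ be the number of orbits of $\grp{\gamma_{x,1},\dots,\gamma_{x,t_x}}$ on $P_x^+$. Each orbit is a union of cycles of $\gamma_x$. Put $\nu=\sum_x(\cyc(\gamma_x)-\orb_x)$.

The cycles of $\gamma_x$ are vertices of $\Ga$. Identify their images in $W$ whenever the cycles lie in the same orbit. This takes at most $\nu$ identifications of pairs of vertices, so the resulting graph has rank at most $\rho+1+\nu$. In this graph, two edges of $S$ share their midpoint exactly when they are glued in $W_\kappa$. So folding at the midpoints turns it into the subdivision of $W_\kappa$. Folds are surjective on fundamental groups, which proves the first inequality.

The permutations $\gamma_{x,1},\dots,\gamma_{x,t_x},\gamma_x^{-1}$ have product $1$. They define a branched cover of the sphere of degree $\ell_x$ with $\orb_x$ components. The Riemann--Hurwitz formula gives $\sum_i\|\gamma_{x,i}\|+\|\gamma_x\|\ge2(\ell_x-\orb_x)$, that is,
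$$\sum_i\|\gamma_{x,i}\|\ge\|\gamma_x\|+2(\cyc(\gamma_x)-\orb_x).$$
Summing over $x$ and using (\ref{eq:chi}) proves the second inequality.
\end{proof}

\begin{cor}\label{cor:reduce}
Let $a\in\{1,2\}$ and $c\in\mathbb Z$. Suppose that $-\chi(\Ga)\ge a\rho+c$ for every non-forbidden matching of every signed cover of type $(k,l)$ of the subdivided circle $S$. Then every stable irreducible character $\psi$ of type $(k,l)$ satisfies
$$\EE_w[\psi]=O\left(n^{-a(\pi(w)-1)-c}\right).$$
\end{cor}

\begin{proof}
It suffices to treat $\Theta_\theta$. In every term of Proposition \ref{prop:vanish} we have $\rk H_\kappa\ge\pi(w)$, and so $\rho+\nu\ge\pi(w)-1$. Therefore
$$e(\kappa)-\loops(\sigma,\tau)\ge a\rho+c+2\nu\ge a(\pi(w)-1)+c.$$
There are finitely many pairs $(\sigma,\tau)$. For each of them, the sum of $\pm n^{-e(\kappa)}$ over the relevant factorizations is an absolutely convergent power series in $1/n$, so it is bounded by a constant times its largest power of $n$. Lemma \ref{lem:N} completes the proof.
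\end{proof}

\section{The first bound}\label{sec:first}

In this section and the next, $S\to\Om$ is any immersed circle that does not represent a proper power. We fix a signed cover $P$ of type $(k,l)$ and a non-forbidden matching. Theorem \ref{thm:all} follows from Corollary \ref{cor:reduce} and the following inequality.

\begin{prop}\label{prop:first}
We have $-\chi(\Ga)\ge\rho+d-1$.
\end{prop}

This is a case of the dependence theorem of \cite{LW22}, and Brodsky applies it to matchings in \cite[Section 6]{Bro}. We go through the argument of Louder and Wilton in a form that also applies to a quotient, as this is needed in Section \ref{sec:strong}.

\subsection{Flows}

For a cell $y$ of $W$, let $S_y$, $P_y$ and $\Ga_y$ be the sets of cells over it. For a cell $s$ of $S$, let $P_s$ be the set of $d$ cells over it.

Fix a field $K$. Let $C_y$ be the space of functions $P_y\to K$ whose sum is zero on every fiber of $P_y\to S_y$ and on every fiber of $P_y\to\Ga_y$. This is the cycle space of the bipartite graph with vertex set $S_y\sqcup\Ga_y$ and edge set $P_y$. That graph is connected, because $W$ is the pushout. So
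$$\dim C_y=|P_y|-|S_y|-|\Ga_y|+1.$$
For a family $D=(D_y)$ of vector spaces, write $\chi(D)=\sum_v\dim D_v-\sum_e\dim D_e$, summing over the vertices and edges of $W$. Since $\chi(P)=\chi(S)=0$, we get
\begin{equation}\label{eq:C}
-\chi(\Ga)=\rho+\chi(C).
\end{equation}

For an edge $e$ of $W$, let $M_e$ be the multigraph with vertex set $S_e$ and one edge for each pair $\{p,p^*\}\subseteq P_e$. It is connected and $d$-regular, and the edges at a vertex $s$ are indexed by $P_s$. It has no loops, since the matching is not forbidden. The elements of $C_e$ are the flows on $M_e$: functions $\zeta$ with $\zeta(p^*)=-\zeta(p)$ and with sum zero on each $P_s$.

Let $h$ be an end of $e$, attached to the vertex $v$. Taking the corresponding endpoints gives maps $S_e\to S_v$ and $P_e\to P_v$. They are injective because $S\to W$ is an immersion. Extension by zero defines a map $\iota_h:C_e\to C_v$. Indeed, the map $P_e\to P_v$ sends each $P_s$ onto a fiber of $P_v\to S_v$, and the preimage of a fiber of $P_v\to\Ga_v$ is a union of pairs $\{p,p^*\}$.

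\subsection{The filtration}

Let $Z_s$ be the space of functions $P_s\to K$ with sum zero, so that $C_y\subseteq\bigoplus_{s\in S_y}Z_s$. We treat two cases at once:
\begin{itemize}
\item[(I)] $L_s=Z_s$, of dimension $d-1$;
\item[(II)] $k-l=0$ in $K$, so that $\eps\in Z_s$, and $L_s=Z_s/K\eps$, of dimension $d-2$.
\end{itemize}
In both cases, let $D_y$ be the image of $C_y$ in $\bigoplus_{s\in S_y}L_s$.

Choose a stacking, by Theorem \ref{thm:stack}. For $s\in S_y$, let $A_s\subseteq L_s$ consist of the $s$-components of those elements of $D_y$ whose components at all $s'>s$ vanish. These spaces are the successive quotients of a filtration of $D_y$, so
\begin{equation}\label{eq:graded}
\dim D_y=\sum_{s\in S_y}\dim A_s.
\end{equation}
If $s'$ is an endpoint of the edge $s$, the covering identifies $L_s$ with $L_{s'}$. The maps $\iota_h$ respect the stacking, and hence $A_s\subseteq A_{s'}$.

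The next lemma is a form of the up-down lemma of \cite{LW22}.

\begin{lemma}\label{lem:full}
After reversing the stacking if necessary, some edge $s_0$ of $S$ has $A_{s_0}=L_{s_0}$.
\end{lemma}

\begin{proof}
Take any edge $e$ of $W$. Let $Q$ be an end block of $M_e$, that is, a block containing at most one cut vertex of $M_e$. It has at least two vertices, so its highest and lowest vertices are not both cut vertices. After reversing the stacking if necessary, its highest vertex $s_0$ is not a cut vertex. Then all edges at $s_0$ belong to $Q$, and $Q-s_0$ is connected. It follows that every element of $Z_{s_0}$ extends to a flow supported on $Q$. Such a flow vanishes at all vertices above $s_0$.
\end{proof}

Fix this stacking and this edge. Going once around $S$, list its cells as $s_0,v_1,s_1,\dots,s_{q-1},v_q$. Number the sheets of $P$ by $1,\dots,d$, continuously along this path. The numbering identifies all the spaces $L_{s_i}$ and $L_{v_i}$ with a single space $L$. Put
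$$U=A_{s_0}\cap A_{s_1}\cap\dots\cap A_{s_{q-1}}\subseteq L.$$

\begin{lemma}\label{lem:variation}
We have $\chi(D)\ge\dim L-\dim U$.
\end{lemma}

\begin{proof}
By (\ref{eq:graded}),
$$\chi(D)=\sum_{i=1}^{q-1}\left(\dim A_{v_i}-\dim A_{s_i}\right)+\left(\dim A_{v_q}-\dim A_{s_0}\right).$$
The last term is non-negative. Let $U_i=A_{s_0}\cap\dots\cap A_{s_i}$, so that $U_0=L$ and $U_{q-1}=U$. For $1\le i<q$, both $U_{i-1}$ and $A_{s_i}$ lie in $A_{v_i}$. Hence $U_{i-1}/U_i$ embeds in $A_{v_i}/A_{s_i}$, and summing over $i$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
We use case (I), in which $D=C$. Let $s$ be the lowest vertex of some $M_e$. A flow that vanishes at all the other vertices is zero, because $M_e$ has no loops. So $A_s=0$, and therefore $U=0$. Lemma \ref{lem:variation} gives $\chi(C)\ge d-1$, and we conclude by (\ref{eq:C}).
\end{proof}

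\section{The stronger bound}\label{sec:strong}

Assume now that $|k-l|\ne1$, so $d\ge2$. Theorem \ref{thm:main} follows from Corollary \ref{cor:reduce} and the following inequality.

\begin{prop}\label{prop:strong}
We have $-\chi(\Ga)\ge2\rho+d-2-\delta(k,l)$.
\end{prop}

Take $K=\mathbb Q$ if $k=l$. Otherwise take $K$ to be a field whose characteristic divides $k-l$. We work in case (II) of the previous section.

\subsection{The orientation flows}

Let $B_y$ be the kernel of $C_y\to D_y$. It consists of the elements of $C_y$ whose restriction to each $P_s$ is a multiple of $\eps$. Thus $\chi(C)=\chi(B)+\chi(D)$.

\begin{lemma}\label{lem:B}
We have $\chi(B)\ge\rho$.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $W$. The function $b$ satisfies $b(p^*)=-b(p)$ and equals $\pm\eps$ on each $P_s$. So its restriction $b_e$ to $P_e$ lies in $B_e$. For any $\zeta\in B_e$, the ratio $\zeta/b$ is constant on each $P_s$ and takes the same value at $p$ and $p^*$. Since $M_e$ is connected, $B_e=Kb_e$ has dimension $1$.

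Let $v$ be a vertex of $W$. Each end $h$ of an edge $e$ at $v$ gives an element $b_h=\iota_h(b_e)\in B_v$. Consider the link of $v$. Its vertices are the ends $h$, and each $s\in S_v$ is an edge joining the two distinct ends through which $S$ passes at $s$. The link is connected, because vertices of $S$ are identified in $W$ only through the gluing of edges.

Suppose that $\sum_h\lambda_hb_h=0$. If $s$ joins $h$ to $h'$, then only $b_h$ and $b_{h'}$ are non-zero on $P_s$, and each of them equals $\pm\eps$ there. Hence $\lambda_h=\pm\lambda_{h'}$, with a sign determined by $s$. By connectivity, the space of such relations has dimension at most one, and so $\dim B_v\ge\deg v-1$. Summing over the cells of $W$,
$$\chi(B)\ge\sum_v(\deg v-1)-|E(W)|=|E(W)|-|V(W)|=\rho.\qedhere$$
\end{proof}

\subsection{Colouring the sheets}

It remains to bound $\dim U$. Let $\widehat U\subseteq K^d$ be the preimage of $U$. It contains $\eps$. Give two sheets $i$ and $j$ the same \emph{colour} if $f(i)/\eps(i)=f(j)/\eps(j)$ for all $f\in\widehat U$. Let $c$ be the number of colours, and let $d_1\le\dots\le d_c$ be the sizes of the colour classes. Then $\dim\widehat U\le c$, and so
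\begin{equation}\label{eq:U}
\dim U\le c-1.
\end{equation}

Fix an edge $e$ of $W$ and write $M=M_e$. At each vertex $s$ of $M$, the numbering of the sheets colours the $d$ edges at $s$, with classes of sizes $d_1,\dots,d_c$. An edge of $M$ may receive different colours at its two endpoints.

\begin{lemma}\label{lem:mono}
Let $s$ be a vertex of $M$, and let $Y$ be a component of the subgraph induced on $\{s':s'>s\}$. Then all edges from $s$ to $Y$ have the same colour at $s$.
\end{lemma}

\begin{proof}
Let $f\in\widehat U$. Its class lies in $A_s$. So there is a flow $\zeta\in C_e$ which agrees with $f$ on $P_s$ up to a multiple of $\eps$, and which is a multiple of $\eps$ on $P_{s'}$ for every $s'>s$. The ratio $\zeta/b$ is constant on each such $P_{s'}$ and takes the same value at $p$ and $p^*$. It is therefore constant over $Y$, and it has the same value at every $p\in P_s$ that is matched into $Y$. Hence $f/\eps$ is constant on these $p$.
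\end{proof}

\begin{lemma}\label{lem:flux}
The sum of the integers $\eps(i)$ over any colour class is a multiple of $k-l$. Consequently $d_1\ge2$ and $c-1\le\min(k,l)$.
\end{lemma}

\begin{proof}
Let $s$ be the lowest vertex of $M$, and let $Y$ be a component of $M-s$. View $b$ as integer valued. Its sum on each $P_{s'}$ is $\pm(k-l)$, and the edges inside $Y$ contribute zero in total. So the sum of $b$ over those $p\in P_s$ that are matched into $Y$ is a multiple of $k-l$. By Lemma \ref{lem:mono}, each colour class at $s$ is a disjoint union of such sets. This proves the first claim. As $|k-l|\ne1$, no class is a singleton.

For the last claim we may assume $k\ge l$. Let the $i$-th class contain $k_i$ positive and $l_i$ negative sheets. If $k=l$, then every $l_i\ge1$, so $c\le l$. Otherwise write $k_i-l_i=q_i(k-l)$, so that $\sum q_i=1$. We claim that $l_i\ge1-q_i$. This is clear if $q_i\ge1$. If $q_i=0$, then $l_i=k_i\ge1$. If $q_i<0$, then $l_i\ge2|q_i|\ge1-q_i$. Summing over $i$ gives $l\ge c-1$.
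\end{proof}

\begin{lemma}\label{lem:growth}
For $2\le j\le c$ we have $d_j>d_1+\dots+d_{j-1}$.
\end{lemma}

\begin{proof}
Put $R=d_1+\dots+d_j$, and suppose to the contrary that $d_j\le R/2$. Call the first $j$ colours \emph{small}. An \emph{upper component} is a component of the subgraph of $M$ induced on $\{s':s'\ge s\}$, for some $s$. For an upper component $Y$, let $\partial Y$ be the number of edges with exactly one endpoint in $Y$. The whole of $M$ is an upper component with $\partial M=0$. So we may choose $Y$ minimal under inclusion among the upper components with $\partial Y<R$.

Let $s$ be the lowest vertex of $Y$. The components of $Y-s$ are upper components. By Lemma \ref{lem:mono}, each is joined to $s$ by edges of a single colour at $s$. Let $Y_1,\dots,Y_t$ be those for which this colour is small.

There are $R$ edges of small colour at $s$. Suppose that $m$ of them leave $Y$. The other $R-m$ are exactly the edges from $s$ to $Y_1\cup\dots\cup Y_t$. Since $m\le\partial Y<R$, we have $t\ge1$. An edge leaving some $Y_i$ either ends at $s$ or leaves $Y$, so
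$$\sum_{i=1}^t\partial Y_i\le(R-m)+(\partial Y-m).$$
If $t\ge2$, the right side is less than $2R$, and so $\partial Y_i<R$ for some $i$. If $t=1$, the $R-m$ edges all have one small colour. Then $R-m\le d_j\le R/2$, so $2m\ge R$ and $\partial Y_1\le\partial Y<R$. Both cases contradict the minimality of $Y$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
Let $R_j=d_1+\dots+d_j$. By Lemmas \ref{lem:flux} and \ref{lem:growth}, $R_1\ge2$ and $R_j\ge2R_{j-1}+1$. Hence $d+1=R_c+1\ge3\cdot2^{c-1}$. Together with Lemma \ref{lem:flux}, this gives $c-1\le\delta(k,l)$. By Lemma \ref{lem:variation} and (\ref{eq:U}), we get $\chi(D)\ge d-2-\delta(k,l)$. Finally, (\ref{eq:C}) and Lemma \ref{lem:B} give
$$-\chi(\Ga)=\rho+\chi(B)+\chi(D)\ge2\rho+d-2-\delta(k,l).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cl}]
Take $w$ cyclically reduced, and let $P\to S$ be the connected cover of type $(d,0)$, which spells $w^d$. By Culler's description of commutator length \cite{Cul}, some matching of $P$ has $-\chi(\Ga)=2\cl(w^d)-1$. It is not forbidden, because all sheets are positive.

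The circle $P$ is null-homologous in $\Ga$, and hence $S$ is null-homologous in $W$. So $w$ lies in the commutator subgroup of the image of $\pi_1(W)$ in $F_r$, and is not primitive in that image. Thus $\rho\ge\pi(w)-1$. Since $\delta(d,0)=0$, Proposition \ref{prop:strong} gives $2\cl(w^d)-1\ge2\pi(w)+d-4$.
\end{proof}

\section{Words with slowly decaying coefficients}\label{sec:examples}

\subsection{A family of words}

For a class function $f$, put $f^{(m)}(g)=f(g^m)$. Let $z$ be a word in $r_z\ge1$ letters. Using new letters $u$, $g_2,\dots,g_s$ and $t_1,\dots,t_h$, where $s,h\ge1$, define
\begin{equation}\label{eq:words}
o=u^{N_1}\,(g_2u^{N_2}g_2^{-1})\cdots(g_su^{N_s}g_s^{-1})\,z,\qquad w=u\,(t_1o^{e_1}t_1^{-1})\cdots(t_ho^{e_h}t_h^{-1}).
\end{equation}
The exponents are non-zero integers, and $w$ is a word in $r_w=r_z+s+h$ letters.

An irreducible character $\varphi$ of a compact group satisfies $\int\varphi(atbt^{-1})\,dt=\varphi(a)\varphi(b)/\dim\varphi$. Let $\psi$ be an irreducible character. In $\EE_w[\psi]$, integrate first over the $t_i$, and expand $\prod_i\psi^{(e_i)}(o)$ in irreducible characters $\varphi$. Then integrate over the $g_j$, over $z$, whose law is conjugation-invariant, and over $u$. This gives
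\begin{equation}\label{eq:frob}
\EE_w[\psi]=\frac1{(\dim\psi)^h}\sum_\varphi\Big\langle\prod_i\psi^{(e_i)},\varphi\Big\rangle\Big\langle\prod_j\varphi^{(N_j)},\overline\psi\Big\rangle\frac{\EE_z[\varphi]}{(\dim\varphi)^s}.
\end{equation}
If $\psi$ is non-trivial, the trivial character $\varphi$ contributes zero. If $\psi$ is a stable character of $U(n)$, the sum runs over a fixed finite set of stable characters, and both inner products are constant for large $n$. The same holds for $S_n$, whose stable irreducible characters form a basis for the polynomials in the numbers of cycles of each length (see \cite{HP}).

Our starting words are $z_j=y_1^2\cdots y_j^2$ and $z_j'=[a_1,b_1]\cdots[a_j,b_j]$, with $j\ge1$. The formulas of Frobenius and Schur state that
\begin{equation}\label{eq:FS}
\EE_{z_j}[\varphi]=\grp{\varphi^{(2)},1}^j(\dim\varphi)^{1-j},\qquad\EE_{z_j'}[\varphi]=(\dim\varphi)^{1-2j},
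\end{equation}
where $\grp{\varphi^{(2)},1}\in\{0,\pm1\}$.

\begin{lemma}\label{lem:rank}
Let $w$ be obtained from $z_j$ or $z_j'$ by applying (\ref{eq:words}) one or more times. If $w$ is not primitive, then $\pi(w)=r_w$.
\end{lemma}

\begin{proof}
We claim that $\EE_w[\psi]=O(n^{1-r_w})$ for every non-trivial stable irreducible character $\psi$ of $S_n$. Such characters have dimension at least $n-1$ for large $n$. So the claim holds for $z_j$ and $z_j'$ by (\ref{eq:FS}), and it passes from $z$ to $w$ by (\ref{eq:frob}). By \cite[Theorem 1.8]{PP}, the standard character of $S_n$ has expectation $\asymp n^{1-\pi(w)}$. Hence $\pi(w)\ge r_w$. The reverse inequality holds for any non-primitive word in $r_w$ letters.
\end{proof}

\subsection{Some inner products}

We return to $U(n)$. Let $h_k\in\A$ be the character of the $k$-th symmetric power, with $h_{-1}=0$. Then
$$\psi_{[(k),(l)]}=h_k\overline{h_l}-h_{k-1}\overline{h_{l-1}},\qquad h_2=\tfrac12(\xi_1^2+\xi_2),\qquad\partial h_k/\partial\xi_1=h_{k-1}.$$
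The representation with character $\alpha_k$ is the space of harmonic polynomials of bidegree $(k,k)$. This space is closed under complex conjugation, so $\grp{\alpha_k^{(2)},1}=1$.

For $m>0$, give $\xi_m$ bidegree $(m,0)$ and $\xi_{-m}$ bidegree $(0,m)$. By \cite{Koike}, $\psi_{[\lambda,\mu]}$ is the product of Schur functions $s_\lambda\overline{s_\mu}$ plus terms of lower total degree. Setting every $\xi_m$ equal to $1$ sends $s_\lambda$ to $1$ if $\lambda$ has one row, and to $0$ if it has more. This gives the following rule.
\begin{itemize}
\item[$(*)$] If $f\in\A$ has total degree at most $k+l$, then $\grp{f,\psi_{[(k),(l)]}}$ is obtained from the part of $f$ of bidegree $(k,l)$ by setting every $\xi_m$ equal to $1$.
\end{itemize}

\begin{lemma}\label{lem:inner}
We have $\grp{\alpha_k^{(2)},\alpha_2}=1$ for all $k\ge1$. For $\beta=\psi_{[(2),(1)]}$, we have $\grp{\beta^{(2)}\overline\beta,\xi_1}=1$.
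\end{lemma}

\begin{proof}
By \cite[Theorem 2]{DS}, stable inner products can be computed by treating $\xi_1,\xi_2,\dots$ as independent complex Gaussians with $\EE|\xi_m|^2=m$. A function $f^{(2)}$ involves only the $\xi_m$ with $m$ even, so we may first average the other factors over $\xi_1$.

Averaging $\alpha_2$ over $\xi_1$ gives $\frac14(|\xi_2|^2-2)$. Gaussian integration by parts then gives
$$\grp{\alpha_k^{(2)},\alpha_2}=\EE\left[\frac{\partial^2\alpha_k^{(2)}}{\partial\xi_2\,\partial\overline{\xi_2}}\right]=\EE\left[\alpha_{k-1}^{(2)}\right]=1.$$
Next, $\beta=h_2\overline{\xi_1}-\xi_1$. Averaging $\overline\beta\,\overline{\xi_1}$ over $\xi_1$ gives $\frac12\overline{\xi_2}$. So
$$\grp{\beta^{(2)}\overline\beta,\xi_1}=\EE\left[\frac{\partial\beta^{(2)}}{\partial\xi_2}\right]=\EE\left[\alpha_1^{(2)}\right]=1.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

In each part we exhibit a non-trivial character with non-zero expectation. The word is then not primitive, and Lemma \ref{lem:rank} gives its primitivity rank.

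Consider first $w=u\,t\,(u^Nz)^2t^{-1}$ and $\psi=\alpha_{2N}$. The action of the center shows that only characters $\varphi$ of type $(i,i)$ occur in (\ref{eq:frob}). By $(*)$, the factor $\grp{\varphi^{(N)},\alpha_{2N}}$ vanishes for $i\le1$. For $i=2$, it equals $1$ if $\varphi=\alpha_2$ and vanishes otherwise. Lemma \ref{lem:inner} therefore gives
\begin{equation}\label{eq:outer}
\EE_w[\alpha_{2N}]=\frac1{\dim\alpha_{2N}}\left(\frac{\EE_z[\alpha_2]}{\dim\alpha_2}+\sum_\varphi c_\varphi\frac{\EE_z[\varphi]}{\dim\varphi}\right).
\end{equation}
Here the $c_\varphi$ are constants, and the sum is over finitely many $\varphi$ of types $(i,i)$ with $i\ge3$.

\medskip\noindent\emph{Part 1.} Take $z=z_j$ with $j=r-2$. By (\ref{eq:FS}), the first term in the parentheses is $(\dim\alpha_2)^{-j}\asymp n^{-4j}$, and the others are $O(n^{-6j})$. Hence $\EE_w[\alpha_{2N}]\asymp n^{-(d+4r-8)}$.

\medskip\noindent\emph{Part 2.} Let $j=r-5$, and take
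$$z=u'\,(t_1o\,t_1^{-1})(t_2o^{-1}t_2^{-1}),\qquad o=(u')^2z_j,$$
a word in $j+3$ letters. Apply (\ref{eq:frob}) to $z$ and a character $\varphi$ of type $(i,i)$, with $i\ge1$. The non-trivial constituents of $|\varphi|^2$ have degree at least $2$, so
$$\EE_z[\varphi]=O\left((\dim\varphi)^{-2}n^{-2j}\right).$$

For $\varphi=\alpha_2$ this order is attained. The only possible constituent of degree $2$ is $\ad$. It does occur in $|\alpha_2|^2$, because $\mathfrak{sl}_n$ acts non-trivially in the representation, and $\grp{\ad^{(2)},\alpha_2}=1$ by $(*)$. Each of the remaining constituents contributes $O(n^{-8-4j})$. Thus $\EE_z[\alpha_2]\asymp n^{-8-2j}$.

In (\ref{eq:outer}), the first term in the parentheses is now $\asymp n^{-12-2j}$, and the others are $O(n^{-18-2j})$. So $w$ is a word in $r$ letters with $\EE_w[\alpha_{2N}]\asymp n^{-(d+2r+2)}$.

\medskip\noindent\emph{Part 3.} Write $r=2j+4$, and take
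$$w=u\,(t_1o^2t_1^{-1})(t_2o^{-1}t_2^{-1}),\qquad o=u^{-2}\,(gug^{-1})\,z_j'.$$
By (\ref{eq:frob}) and (\ref{eq:FS}),
$$\EE_w[\beta]=\frac1{(\dim\beta)^2}\sum_\varphi\grp{\beta^{(2)}\overline\beta,\varphi}\,\grp{\varphi^{(-2)}\varphi,\overline\beta}\,(\dim\varphi)^{-2j-1}.$$
Every $\varphi$ that occurs has type $(i+1,i)$. For $\varphi=\xi_1$ both inner products equal $1$, by Lemma \ref{lem:inner} and $(*)$. All the other $\varphi$ have degree at least $3$. Hence $\EE_w[\beta]\asymp n^{-6-2j-1}=n^{-(r+3)}$. \qed

\end{document}
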